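\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Point Identification of Strategic Network Formation Models with Fixed Effects in Networks of Fixed Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study pairwise stable network formation with a taste for common friends, unrestricted individual fixed effects, and unrestricted equilibrium selection. The number of agents is fixed. We show that the logit model satisfies exact moment equalities that involve neither the fixed effects nor the selection mechanism. If the taste for common friends satiates at $K$ friends, these equalities identify it nonparametrically in networks of $17K+10$ or more agents. They also identify the exogenous surplus up to additive individual terms. No support condition on the covariates is used. The construction combines networks that are the only equilibrium whenever they are an equilibrium with tetrads that act as externality-free replicas of a dyad. It yields a $\sqrt N$-consistent, asymptotically normal estimator from $N$ networks. Conversely, at every size $n\ge5$, point identification can fail for the untruncated common-friends count, for the Jaccard index, and for probit shocks. Among concave tastes, satiation is necessary and sufficient.
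\end{abstract}

\newpage

\section{Introduction}

Agents differ in how many links they form, and they often prefer links to the friends of their friends. Each feature creates its own econometric problem. Unobserved heterogeneity brings incidental parameters, which the logit model removes by conditioning on degrees. Link interdependence destroys that sufficiency argument, and it also brings multiple equilibria. With both features present, it is natural to expect that a network of fixed size can deliver only bounds.

This paper shows that it can deliver point identification, and determines when. We use the model of \citet*{GLX}, in which the surplus from a link depends on observed characteristics, on the common friends of the two agents, on their fixed effects, and on a pairwise shock. The joint distribution of the fixed effects given the covariates is unknown. The equilibrium may be selected in any way, using the fixed effects and all the shocks. We require logistic shocks and a taste for common friends that is nonnegative and satiates at some level $K$. The case $K=1$, in which agents value having any common friend, is the first example in \citet{LM}. They also propose the truncated count, which is the case of general $K$.

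There are two difficulties. First, the probability of a network is usually not determined by the model, because other networks may be stable at the same time. Second, even when it is determined, it is a rational function of the fixed effects whose denominator changes with the network. The fixed effects therefore do not cancel from the odds of two networks in which agents have different common friends.

We resolve the first difficulty by constructing a large family of \emph{rigid} networks, each of which is the only stable network whenever it is stable. We resolve the second inside this family. Replacing a link $sp$ by the two links $is$ and $jp$ multiplies the probability of the network by the baseline odds of the dyad $ij$, up to an identified constant. It leaves every externality unchanged. The pair $(s,p)$ thus acts as a \emph{replica} of the dyad $ij$, much as a further time period would in a panel. With a few replicas we can multiply probabilities by polynomials in the unobserved odds, and so clear the denominators.

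The resulting moment equalities (Theorem~\ref{thm:moment}) are linear in the unknown strategic parameter that each one identifies, and its coefficient has a known sign whatever the fixed effects are. This gives global identification. Our main result, Theorem~\ref{thm:id}, states that for $n\ge17K+10$ the externality is identified as an arbitrary function of the covariates and of the set of common friends. The exogenous surplus is identified up to terms that the fixed effects absorb. Theorem~\ref{thm:est} gives a $\sqrt N$-consistent estimator.

We then show that the two substantive conditions cannot be dropped. If the taste for common friends is strictly increasing, the identified set can have nonempty interior at every size $n\ge5$, even when the fixed effects are observed. With unobserved fixed effects the same is true for the Jaccard index and for probit shocks (Theorem~\ref{thm:fail}). For bounded tastes that approach satiation geometrically, the identified set is exponentially small in $n$ under regularity conditions (Proposition~\ref{prop:near}).

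Our results concern what the model identifies. The networks used by the equalities are triangle-free and highly structured, and they will be very rare in most data. We do not claim that the estimator is precise at realistic sample sizes.

\subsubsection*{Related Literature}

The closest work is \citet{GLX}, who derive moment inequalities that allow for both fixed effects and strategic interaction. Their inequalities cover general network statistics and unknown shock distributions, and they define an outer set. Their point identification theorem assumes that the shocks of a tetrad affect no link outside it, a condition on latent variables that the data do not reveal. We need no such condition, and we obtain a point in models where their tetrad inequalities leave a set with nonempty interior (Remark~\ref{rem:slack}). \citet{GL} develop finite-sample inference from such inequalities in a model without fixed effects. \citet{PG} allow for fixed effects and test the null of no strategic interaction.

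A second strand studies fixed effects without simultaneity. Our tetrad restriction is that of \citet{Graham}, applied inside rigid networks. \citet*{DHW} and \citet{CW} derive further moment conditions for dyadic models. \citet*{DGS} and \citet{GN} study transitivity in network panels, where links respond to lagged common friends. Our equalities are an instance of functional differencing \citep{Bonhomme}. The idea that logit models can have moment conditions without having sufficient statistics comes from the dynamic panel literature \citep*{Kitazawa,HW,DGK}. Our probit result adapts the convexity argument of \citet{Chamberlain} and \citet{Johnson}.

A third strand studies games with multiple equilibria. \citet*{DRT}, \citet{Miyauchi} and \citet{Sheng} bound preferences in network games without fixed effects. The use of uniquely predicted outcomes goes back to \citet{BR} and \citet{Tamer}, and \citet{HdP} combine it with fixed effects in repeated entry games. Links whose status is the same in every equilibrium are the robust links of \citet{Leung}. Our negative results reallocate probability among coexisting equilibria, in the spirit of \citet{GH} and \citet*{LPW}. To our knowledge, the present paper gives the first point identification result for a network game of fixed size, observed once, in which both the fixed effects and equilibrium selection are unrestricted.

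\medskip

Section~\ref{sec:model} sets out the model. Section~\ref{sec:restr} derives the moment equalities. Section~\ref{sec:id} contains the identification theorem and the estimator. Section~\ref{sec:limits} gives the converse results, and Section~\ref{sec:concl} concludes. Proofs not given in the text are in Appendix~\ref{app}.

\section{Model and Assumptions}\label{sec:model}

\subsection{Model Setup}

There are $n$ agents. A network $y$ is a set of undirected links, and $y_{ij}=1$ means that $ij\in y$. Let $C_{ij}(y):=\{l:y_{il}=y_{jl}=1\}$ be the set of common friends of $i$ and $j$. A network is \emph{stable} (pairwise stable with transfers) if, for every dyad $ij$,
\begin{equation}\label{eq:model}
y_{ij}=\ind\bigl\{u_{ij}+h_{ij}(C_{ij}(y))\ \ge\ A_i+A_j+\varepsilon_{ij}\bigr\},
\end{equation}
where:
\begin{itemize}
\item $u_{ij}$ is the exogenous surplus, an unknown function of the array $Z$ of observed covariates;
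\item $h_{ij}(C)$ is the externality from the set $C$ of common friends, also an unknown function of $Z$;
\item $A=(A_1,\dots,A_n)\in\R^n$ collects the unobserved fixed effects;
\item $\varepsilon_{ij}$ is a pairwise shock.
\end{itemize}
The leading example is the linear specification
\begin{equation}\label{eq:linear}
u_{ij}=Z_{ij}'\beta,\qquad h_{ij}(C)=\gamma\,\varphi(|C|),\qquad \theta:=(\beta,\gamma),
\end{equation}
with $\varphi$ known.

The observed network $Y$ is drawn from the set of stable networks by a \emph{selection mechanism}, which is an arbitrary probability kernel given $(Z,A,\varepsilon)$. A \emph{structure} consists of $(u,h)$, a conditional distribution of $A$ given $Z$, and a selection mechanism. Two structures are \emph{observationally equivalent} if they imply the same distribution of $Y$ given $Z$, almost surely. This is the distribution revealed by a large sample of networks of size $n$.

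\subsection{Assumptions}

\begin{assumption}[Logistic Shocks]\label{a:logit}
The shocks $\varepsilon_{ij}$ are i.i.d.\ standard logistic and independent of $(Z,A)$.
\end{assumption}

\begin{assumption}[Taste for Transitivity]\label{a:mono}
$h_{ij}(\varnothing)=0$, and $h_{ij}(C)\le h_{ij}(C')$ whenever $C\subseteq C'$.
\end{assumption}

Assumption~\ref{a:mono} fixes the sign of the externality and leaves its strength free. It implies that a stable network exists: starting from the empty network and repeatedly adding links with nonnegative surplus leads to the least one.

\begin{assumption}[Satiation]\label{a:sat}
For a known integer $K\ge1$, $h_{ij}(C)$ takes a common value $\bar h_{ij}$ on all sets $C$ with $|C|\ge K$.
\end{assumption}

Any upper bound on the satiation level can serve as $K$. In \eqref{eq:linear}, Assumptions~\ref{a:mono} and~\ref{a:sat} hold for $\gamma\ge0$ and $\varphi(k)=\min\{k,K\}$.

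\begin{assumption}[Heterogeneity]\label{a:het}
For all distinct $i,j,l$ and almost every $z$, conditional on $Z=z$ the effect $A_l$ is not almost surely a function of $(A_i,A_j)$.
\end{assumption}

Assumption~\ref{a:het} holds if $(Z_i,A_i)$ is i.i.d.\ across agents and $A_i$ is nondegenerate given $Z_i$. It also allows the fixed effects to depend on one another and on all the covariates. We impose it only on the true structure, and not on the alternatives that we must rule out.

\section{Identifying Restrictions}\label{sec:restr}

Write $x_{ij}:=\exp(u_{ij}-A_i-A_j)$ for the odds of a link between two agents with no common friend. By Assumption~\ref{a:logit}, the probability that $y$ is stable given $(Z,A)$ is
\begin{equation}\label{eq:L}
L(y)=\prod_{e}\frac{\bigl(e^{h_e(C_e(y))}x_e\bigr)^{y_e}}{1+e^{h_e(C_e(y))}x_e},
\end{equation}
where the product runs over dyads. In general $\Prob(Y=y\mid Z,A)\le L(y)$. Call $y$ \emph{rigid} if no other network is stable whenever $y$ is stable. For rigid $y$, equality holds under every selection mechanism.

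To see what is needed, take three agents and a common externality $\log g$. Suppose that $j$ and $l$ are linked, and that $i$ links to exactly one of them. These two networks are rigid, and their probabilities are proportional to
\[
\frac{x_{ij}}{(1+x_{ij})(1+gx_{il})}\qquad\text{and}\qquad\frac{x_{il}}{(1+x_{il})(1+gx_{ij})}.
\]
Their ratio depends on $A$. If we could multiply each probability by a polynomial in $(x_{ij},x_{il})$, we could equate them. We now embed this comparison in a larger network that makes the multiplication possible and remains rigid.

\subsection{Rigid Networks}

Let $T$ be the graph on the twelve \emph{sites} $(t,b)\in\mathbb Z_6\times\{0,1\}$ with edges
\[
(t,b)\sim(t\pm1,b),\qquad (t,0)\sim(t',1)\ \text{ if }t\equiv t'\!\!\pmod 3 .
\]
It consists of two hexagons and edges between them. Give the site $(t,b)$ the \emph{color} $t+b \bmod 3$. We use three properties, which are checked in the Appendix:
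\begin{enumerate}[label=(T\arabic*)]
\item $T$ has no triangle.
\item Any two sites that are equal or nonadjacent have a common neighbor.
\item Adjacent sites differ in color, and every site has neighbors of both other colors.
\end{enumerate}

\begin{definition}[Design]\label{def:design}
A \emph{design} specifies a \emph{core}, which consists of two agents $i,j$ and a nonempty set $C$ of further agents. Agent $i$ has color $0$, agent $j$ has color $1$, and the members of $C$ have color $2$. Every other agent is placed at a site. At each site $K$ agents are \emph{anchors}, and any others are \emph{spare}.

A dyad is \emph{compatible} if it joins agents at adjacent sites, or joins a core agent to an agent at a site of the same color. Each dyad is of one of four kinds:
\begin{enumerate}[label=(\roman*)]
\item \emph{pivot}: $ij$, and $il$ for $l\in C$;
\item \emph{fixed}: $jl$ for $l\in C$, and the compatible dyads that contain an anchor;
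\item \emph{free}: the compatible dyads that contain no anchor;
\item \emph{blocked}: all others.
\end{enumerate}
For a set $R$ of free dyads, let $y^1(R)$ consist of the fixed dyads, $R$, and $ij$. Let $y^2(R)$ consist of the fixed dyads, $R$, and $\{il:l\in C\}$.
\end{definition}

A design is a labeling chosen by the researcher. It places no restriction on the model.

\begin{lemma}[Rigidity]\label{lem:rigid}
In $y^1(R)$ and $y^2(R)$, links and free dyads have no common friend, and blocked dyads have at least $K$. In $y^1(R)$ each dyad $il$ has the single common friend $j$. In $y^2(R)$ the common friends of $ij$ are the members of $C$. Under Assumptions~\ref{a:mono} and~\ref{a:sat}, both networks are rigid.
\end{lemma}

The reason is that a link without common friends is present in every equilibrium, while an absent link with $K$ common friends is absent in every equilibrium. These two facts determine the externality on every remaining dyad.

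Given a design, put $g_{ij}:=\exp h_{ij}(C)$ and $g_{il}:=\exp h_{il}(\{j\})$ for $l\in C$. Lemma~\ref{lem:rigid} and \eqref{eq:L} give, for $\sigma=1,2$,
\begin{equation}\label{eq:prob}
\Prob\bigl(Y=y^\sigma(R)\mid Z,A\bigr)=W_0\;q^\sigma\prod_{e\in R}x_e ,
\end{equation}
where
\begin{gather*}
q^1:=\frac{x_{ij}}{1+x_{ij}}\prod_{l\in C}\frac{1}{1+g_{il}x_{il}},\qquad
q^2:=\frac{1}{1+g_{ij}x_{ij}}\prod_{l\in C}\frac{x_{il}}{1+x_{il}},\\
W_0:=\prod_{e\text{ fixed}}\frac{x_e}{1+x_e}\prod_{e\text{ free}}\frac1{1+x_e}\prod_{e\text{ blocked}}\frac1{1+e^{\bar h_e}x_e}.
\end{gather*}
The factor $W_0$ is positive and depends on neither $\sigma$ nor $R$.

\subsection{Tetrad-Based Restrictions}

For four distinct agents $a,b,s,p$, define
\begin{equation}\label{eq:tau}
\tau(a,b,s,p):=\exp(u_{ab}+u_{sp}-u_{as}-u_{bp})=\frac{x_{ab}\,x_{sp}}{x_{as}\,x_{bp}}.
\end{equation}
If $n\ge12K+7$, there is a design in which these four agents are spare, with $a,p$ at one site and $b,s$ at an adjacent site. All four dyads in \eqref{eq:tau} are then free. Let $y^+:=y^1(\{ab,sp\})$ and $y^-:=y^1(\{as,bp\})$. Integrating \eqref{eq:prob} over $A$ gives
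\begin{equation}\label{eq:tetrad}
\Prob(Y=y^+\mid Z)=\tau(a,b,s,p)\,\Prob(Y=y^-\mid Z)>0 .
\end{equation}
Hence every $\tau(a,b,s,p)$ is identified.

\subsection{Replica-Based Restrictions}

Equation \eqref{eq:tetrad} says nothing about $h$. We now use tetrads for a different purpose.

\begin{definition}[Replica]
A \emph{replica} of a pivot dyad $ib$, where $b=j$ or $b\in C$, is a pair $(s,p)$ of spare agents at adjacent sites, such that the site of $s$ has the color of $i$ and the site of $p$ has the color of $b$. The dyads $sp$, $is$ and $bp$ are free. The replica is \emph{off} if only $sp$ is present among them, and \emph{on} if only $is$ and $bp$ are present. Its \emph{weight} is $\tau(i,b,s,p)$.
\end{definition}

By \eqref{eq:tau}, $\tau(i,b,s,p)\,x_{is}x_{bp}=x_{ib}\,x_{sp}$. Switching a replica on and applying its weight therefore multiplies \eqref{eq:prob} by exactly $x_{ib}$.

Give each pivot dyad $r\ge2$ replicas, with no agent used twice. By (T3) this is possible whenever
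\begin{equation}\label{eq:count}
n\ \ge\ 12K+(|C|+2)+2r(|C|+1).
\end{equation}
Let $m=(m_e)$ assign a number in $\{0,\dots,r\}$ to each pivot dyad. Let $R(m)$ be the set of free dyads in which the first $m_e$ replicas of $e$ are on, its other replicas are off, and nothing else is present. Let $\tau_m$ be the product of the weights of the replicas that are on. For a polynomial $Q=\sum_mQ_m\prod_ex_e^{m_e}$ in the pivot odds, of degree at most $r$ in each, define
\[
S^\sigma[Q]:=\sum_m Q_m\,\tau_m\,\ind\{Y=y^\sigma(R(m))\}.
\]
The coefficients $Q_m$ may depend on $Z$. The statistic $S^\sigma[Q]$ uses only these coefficients, the identified weights, and $Y$. By \eqref{eq:prob},
\begin{equation}\label{eq:mult}
\E\bigl[S^\sigma[Q]\bigm| Z,A\bigr]=\Bigl(W_0\prod_{e\in R(0)}x_e\Bigr)\,q^\sigma\,Q(x).
\end{equation}

Now take trial values $\tilde g=(\tilde g_e)$ for the pivot dyads, and a polynomial $\omega$ of degree at most $r-2$ in each variable. Define
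\begin{align}
\psi(\tilde g,\omega):={}&S^1\Bigl[\omega\,(1+x_{ij})\prod_{l\in C}x_{il}(1+\tilde g_{il}x_{il})\Bigr]\nonumber\\
&-S^2\Bigl[\omega\,x_{ij}(1+\tilde g_{ij}x_{ij})\prod_{l\in C}(1+x_{il})\Bigr].\label{eq:psi}
\end{align}
Both polynomials have degree at most $r$ in each variable. Substituting them into \eqref{eq:mult} proves the following.

\begin{theorem}[Moment Equalities]\label{thm:moment}
Suppose Assumptions~\ref{a:logit}--\ref{a:sat} and \eqref{eq:count} hold. Under every selection mechanism,
\begin{equation}\label{eq:key}
\E[\psi(\tilde g,\omega)\mid Z,A]=W\,\omega(x)\left\{\prod_{l\in C}\frac{1+\tilde g_{il}x_{il}}{1+g_{il}x_{il}}-\frac{1+\tilde g_{ij}x_{ij}}{1+g_{ij}x_{ij}}\right\},
\end{equation}
where $W:=W_0\prod_{e\in R(0)}x_e\prod_{e\text{ pivot}}x_e>0$. In particular, $\E[\psi(g,\omega)\mid Z]=0$ for every distribution of the fixed effects.
\end{theorem}

\begin{remark}[Relation to Conditional Likelihood]
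The networks in \eqref{eq:psi} have different degree sequences, and the coefficients have both signs. The equality is thus a linear relation across degree sequences. It does not come from conditioning on a sufficient statistic.
\end{remark}

\begin{remark}[Components of a Single Network]
Suppose the least stable network is selected. A given partition of the agents is then the partition of $Y$ into components if and only if two conditions hold. No dyad across parts has nonnegative surplus in the absence of common friends, and the least stable network of each part, played in isolation, is connected. These conditions involve disjoint sets of shocks. Given $(Z,A)$ and the partition, the components are therefore independent, and each is distributed as its own game conditioned on being connected. The networks $y^\sigma(R)$ are connected, so this conditioning only rescales $W$. Theorem~\ref{thm:moment} thus holds within each sufficiently large component of one network.
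\end{remark}

\section{Point Identification}\label{sec:id}

\subsection{Point Identification Result}

A valid moment equality need not identify anything, since its derivative may change sign with $A$ and average to zero. The multiplier $\omega$ rules this out. Take $C=\{l\}$, and suppose for the moment that $g_{ij}=g_{il}=g$, with a common trial value $\tilde g$. With $r=3$ and $\omega=x_{il}-x_{ij}$, equation \eqref{eq:key} becomes
\begin{equation}\label{eq:square}
\E[\psi\mid Z,A]=(\tilde g-g)\,\frac{W\,(x_{il}-x_{ij})^2}{(1+gx_{ij})(1+gx_{il})}.
\end{equation}
The right side is linear in $\tilde g$, with a slope that is never negative. Once the values $g_{il}$ are known, take a larger set $C$, with $r=2$, $\omega=1$ and $\tilde g_{il}=g_{il}$. Then
\begin{equation}\label{eq:lin}
\E[\psi\mid Z,A]=(g_{ij}-\tilde g_{ij})\,\frac{W\,x_{ij}}{1+g_{ij}x_{ij}} .
\end{equation}
A similar choice of $\omega$ handles externalities that differ across dyads.

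\begin{theorem}[Point Identification with Fixed Effects and Multiple Equilibria]\label{thm:id}
Let $n\ge17K+10$, and let the true structure satisfy Assumptions~\ref{a:logit}--\ref{a:het}. Let $(\tilde u,\tilde h)$ belong to any observationally equivalent structure that satisfies Assumptions~\ref{a:logit}--\ref{a:sat}. Then there are functions $c_i(Z)$ such that, almost surely,
\[
\tilde h_{ij}(C)=h_{ij}(C)\quad\text{and}\quad\tilde u_{ij}=u_{ij}+c_i(Z)+c_j(Z)\qquad\text{for all }i,j,C.
\]
In particular, consider \eqref{eq:linear} with $\varphi(1)>0$. Then $\gamma$ is point identified. So is $\beta$, provided that no nonzero vector is almost surely orthogonal to all the tetrad differences $\Delta Z:=Z_{ab}+Z_{sp}-Z_{as}-Z_{bp}$.
\end{theorem}

The terms $c_i(Z)$ can be absorbed into $A_i$, so no stronger conclusion about preferences is possible. The theorem holds separately at each value of $Z$. In particular, the externality is identified even if there are no covariates.

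\begin{remark}[Comparison with the Tetrad Inequalities]\label{rem:slack}
Consider \eqref{eq:linear} with $(Z,A)$ bounded. Let $E$ be the event that $ab,sp$ are present and $as,bp$ are absent. Let $\Delta(\theta)$ and $\Delta\varepsilon$ be the tetrad differences of the index and of the shocks. Theorem~2 of \citet{GLX} uses the inequalities
\[
\Prob(E,\ \Delta(\theta)\le c\mid Z)\le\Prob(\Delta\varepsilon\le c),\qquad c\in\R,
\]
and their mirror images. Choose $M$ such that $|\Delta(\theta)|\le M$ near $\theta_0$ and $\varepsilon_{ab}\le M$ on $E$. Only $|c|\le M$ matters. For such $c$ the left side is at most
\[
\Prob(\Delta\varepsilon\le c+\delta)-\Prob(\Delta\varepsilon\le-M,\ \varepsilon_{ab}>M),
\]
where $\delta\to0$ as $\theta\to\theta_0$. The subtracted term is a positive constant, and the mirror images behave in the same way. These inequalities therefore hold on a neighborhood of $\theta_0$, although the sharp identified set is a point under Theorem~\ref{thm:id}.
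\end{remark}

\subsection{Constructive Estimator}

Let $u_{ij}=Z_{ij}'\beta$ and $h_{ij}(C)=\log g_{\min\{|C|,K\}}$ for nonempty $C$. Write $\vartheta:=(\beta,g_1,\dots,g_K)$. We observe $N$ networks of size $n\ge17K+10$. Fix a finite list of tetrads, each with its networks $y^\pm$. For each $k\le K$, fix a design with $|C|=k$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Exogenous surplus.} With $\Lambda$ the logistic distribution function, let $\hat\beta$ maximize the sample mean of
\[
\sum_{\text{tetrads}}\Bigl[\ind\{Y=y^+\}\log\Lambda(\Delta Z'\beta)+\ind\{Y=y^-\}\log\Lambda(-\Delta Z'\beta)\Bigr].
\]
Let $\psi_0(\beta)$ denote the gradient of this expression.
\item \emph{First common friend.} Let $\psi_1(\beta,g_1)$ be the statistic in \eqref{eq:square}, with the replica weights evaluated at $\beta$. Let $\hat g_1$ set its sample mean to zero at $\hat\beta$.
\item \emph{Further common friends.} For $k\ge2$, let $\psi_k(\beta,g_1,g_k)$ be the statistic in \eqref{eq:lin} with $|C|=k$. Let $\hat g_k$ set its sample mean to zero at $(\hat\beta,\hat g_1)$.
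\end{enumerate}
Steps (ii) and (iii) each solve one linear equation. No equilibrium is computed.

\begin{theorem}[Asymptotic Normality]\label{thm:est}
Suppose Assumptions~\ref{a:logit}--\ref{a:het} hold, $(Z,A,\varepsilon)$ is i.i.d.\ across networks, $Z$ is bounded, and $\sum_{\text{tetrads}}\E[\Delta Z\Delta Z']$ is nonsingular. Let $\Psi:=(\psi_0',\psi_1,\dots,\psi_K)'$. Then $G:=\E[\partial\Psi(\vartheta_0)/\partial\vartheta']$ is nonsingular, and
\[
\sqrt N(\hat\vartheta-\vartheta_0)\ \xrightarrow{d}\ \mathcal N\bigl(0,\ G^{-1}\E[\Psi(\vartheta_0)\Psi(\vartheta_0)']G^{-1\prime}\bigr).
\]
Selection may differ across networks and may be dependent across them.
\end{theorem}

\section{Limits of Point Identification}\label{sec:limits}

We now vary the statistic and the shock distribution. Consider
\begin{equation}\label{eq:gen}
y_{ij}=\ind\{Z_{ij}'\beta+\gamma X_{ij}(y)\ge A_i+A_j+\varepsilon_{ij}\},
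\end{equation}
where $X_{ij}(y)$ is a known function of the links other than $ij$. The shocks are i.i.d.\ and independent of $(Z,A)$, with a known distribution function $F$ that is continuous and strictly increasing. The Jaccard index is
\[
X_{ij}(y)=\frac{|C_{ij}(y)|}{|\{l\ne i,j:\ y_{il}+y_{jl}\ge1\}|},\qquad 0/0:=0 .
\]
If no network is stable, we take the outcome to be the empty network. Leaving it unrestricted would only enlarge the identified set. The \emph{identified set} consists of the values of $\theta$ that belong to a structure observationally equivalent to the true one. \emph{Uniform selection} gives every stable network the same probability.

\subsection{Failure without Satiation or Exponential Tails}

\begin{theorem}[Failure of Point Identification]\label{thm:fail}
Let $n\ge5$, let $Z$ be bounded, and let $\gamma_0>0$. Suppose the data are generated by \eqref{eq:gen} with uniform selection. The identified set contains a neighborhood of $\theta_0$ in each of the following cases.
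\begin{enumerate}[label=(\alph*)]
\item $X_{ij}=\varphi(|C_{ij}|)$ with $\varphi$ strictly increasing on $\{0,\dots,n-2\}$, and $A$ has any distribution with bounded support. This remains true if $A$ is observed.
\item $X_{ij}$ is the Jaccard index, $F$ is logistic, and $A$ has a suitable finitely supported distribution given $Z$.
\item $X_{ij}$ is arbitrary, $-t^{-\rho}\log F(-t)$ has a finite positive limit as $t\to\infty$ for some $\rho>0$ with $\rho\ne1$, and $A$ has a suitable finitely supported distribution given $Z$.
\end{enumerate}
\end{theorem}

Case (a) covers the raw and the normalized common-friends counts. Case (c) covers the probit model, for which $\rho=2$. The distributions in (b) and (c) need not be independent across agents.

A nondecreasing concave function is either strictly increasing or eventually constant. Theorems~\ref{thm:id} and~\ref{thm:fail}(a) therefore give an exact criterion.

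\begin{corollary}[Satiation Is Necessary and Sufficient]\label{cor}
Consider \eqref{eq:linear} with logistic shocks and $\gamma\ge0$, where $\varphi$ is nondecreasing and concave and $\varphi(0)=0<\varphi(1)$. Let the covariates be bounded and satisfy the rank condition of Theorem~\ref{thm:id}. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item for some $n\ge5$, $\theta$ is point identified at every structure satisfying Assumption~\ref{a:het};
\item $\varphi$ is eventually constant.
\end{enumerate}
\end{corollary}

For $\varphi(k)=\min\{k,K\}$, identification holds for $n\ge17K+10$ and can fail for $5\le n\le K+2$. The required network size is thus of exact order $K$. We do not claim that the constants are best possible.

\subsection{Approximate Satiation}

The equalities remain informative when satiation is only approached.

\begin{proposition}[Diameter of the Identified Set]\label{prop:near}
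Consider \eqref{eq:linear} under Assumption~\ref{a:logit}, with $\varphi$ nondecreasing, $\varphi(0)=0<\varphi(1)$ and $\varphi\le1$. Let $\theta$ range over a compact set on which $\gamma\ge0$. Suppose that, uniformly in $n$:
\begin{enumerate}[label=(\roman*)]
\item the $Z_{ij}$ are bounded, and for some tetrad the least eigenvalue of $\E[\Delta Z\Delta Z']$ is bounded away from zero;
\item the true fixed effects are independent given $Z$, with densities that are supported on a fixed compact interval and are bounded above and away from zero on it.
\end{enumerate}
Then there is a constant $\kappa$ such that, for all $n\ge27$ and every true selection mechanism, each $\theta$ in the identified set satisfies
\[
\|\theta-\theta_0\|\le\kappa\,n^4\Bigl[1-\varphi\bigl(\lfloor(n-15)/12\rfloor\bigr)\Bigr].
\]
\end{proposition}

The fixed effects of the alternative structures are unrestricted. For the geometrically weighted count $\varphi(k)=1-\lambda^k$ with $0<\lambda<1$, the identified set can have interior at every $n\ge5$, but its diameter is $O(n^4\lambda^{n/12})$.

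\section{Conclusion}\label{sec:concl}

Fixed effects and multiple equilibria together do not preclude point identification in a network of fixed size. With logistic shocks and a satiating taste for common friends, rigid networks remove equilibrium selection, and replicas remove the fixed effects. Preferences are then identified nonparametrically. Without satiation, or with normal shocks, only bounds are available in general.

Several questions remain. The first is the smallest network size at which identification holds. The second is whether a known selection rule restores identification for the untruncated count, or allows equalities based on more common networks. The third is whether replicas exist when utility is not transferable.

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:rigid}}

\begin{proof}
\emph{Step 1: Properties of $T$.} Call $t\bmod3$ the residue of the site $(t,b)$. A triangle would contain two adjacent sites of one hexagon. These have no common neighbor in that hexagon. They have none in the other hexagon either, because their residues differ. This gives (T1).

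Two sites of one hexagon that are equal or two steps apart share a neighbor in that hexagon. Opposite sites have the same residue, so they share a neighbor in the other hexagon. Nonadjacent sites in different hexagons have different residues. One of the two hexagon neighbors of the first then has the residue of the second, and is adjacent to it. This gives (T2).

The two hexagon neighbors of a site carry the other two colors, and colors differ by one along each edge between hexagons. This gives (T3).

\medskip\noindent\emph{Step 2: Unblocked dyads.} Let $H$ be the network of all pivot, fixed and free dyads. We claim that its only triangles are $\{i,j,l\}$ for $l\in C$. A triangle with no core agent contradicts (T1). In a triangle with one core agent, the other two agents are at sites of the same color, which are not adjacent by (T3). Two core agents linked in $H$ have different colors, so no agent outside the core is linked to both. Within the core, no two members of $C$ are linked. This proves the claim.

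Let $y=y^\sigma(R)$, so that $y\subseteq H$. It omits a side of each triangle of $H$, so its links have no common friend. Free dyads lie in no triangle of $H$, so they have no common friend in $H$ or in $y$. If $\sigma=1$, then $C_{il}(y)=C_{il}(H)=\{j\}$. If $\sigma=2$, then $C_{ij}(y)=C_{ij}(H)=C$. Hence
\begin{equation}\label{eq:same}
C_e(y)=C_e(H)\qquad\text{for every }e\in H\setminus y .
\end{equation}

\medskip\noindent\emph{Step 3: Blocked dyads.} There are three cases. If two agents are at equal or nonadjacent sites, (T2) gives a site adjacent to both. If one agent is in the core and the other is at a site of a different color, (T3) gives an adjacent site with the core agent's color. If both agents are in $C$, take any site of color $2$. In each case the $K$ anchors at that site have fixed links to both agents.

\medskip\noindent\emph{Step 4: Rigidity.} Suppose $y$ and $y'$ are both stable. Each link of $y$ has nonnegative surplus at the lowest possible externality, $0$, so $y\subseteq y'$. Each blocked dyad has negative surplus at the highest possible externality, $\bar h_e$, so $y'\subseteq H$. By \eqref{eq:same}, each $e\in H\setminus y$ then has the same common friends in $y'$ as in $y$. Its surplus is negative in $y$, so it is absent from $y'$. Thus $y'=y$.
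\end{proof}

\subsection{Proof of Theorem~\ref{thm:id}}

\begin{proof}
Fix $z$ at which the two structures give the same distribution of $Y$ and Assumption~\ref{a:het} holds. All expectations are conditional on $Z=z$. Condition \eqref{eq:count} reads $n\ge12K+15$ for $|C|=1$ and $r=3$. It reads $n\ge12K+5|C|+6$ for $r=2$. When $n\ge17K+10$ and $|C|\le K$, both hold, with any choice of core.

\medskip\noindent\emph{Step 1: Exogenous surplus.} By \eqref{eq:tetrad}, the two structures have the same $\tau(a,b,s,p)$ for all tetrads. Thus $D:=\tilde u-u$ satisfies $D_{ab}+D_{sp}=D_{as}+D_{bp}$. It follows that
\[
c_i:=\tfrac12(D_{ij}+D_{il}-D_{jl})
\]
does not depend on the choice of $j$ and $l$, and that $D_{ij}=c_i+c_j$.

The replica weights are therefore the same in both structures, and so is the statistic $\psi(\tilde g,\omega)$ as a function of $Y$. Let $\tilde g$ be the values implied by $\tilde h$. Theorem~\ref{thm:moment}, applied to the alternative structure, gives $\E[\psi(\tilde g,\omega)]=0$ for every design and every permitted $\omega$. We now evaluate this expectation under the true structure.

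\medskip\noindent\emph{Step 2: One common friend.} Take $C=\{l\}$ and $r=3$. Write $e=ij$, $f=il$, $d_e=\tilde g_e-g_e$ and $d_f=\tilde g_f-g_f$. Choose
\[
\omega:=d_fx_f(1+g_ex_e)-d_ex_e(1+g_fx_f),
\]
which has degree at most one in each variable. The expression in braces in \eqref{eq:key} equals
\[
\frac{d_fx_f}{1+g_fx_f}-\frac{d_ex_e}{1+g_ex_e}=\frac{\omega}{(1+g_ex_e)(1+g_fx_f)}.
\]
Therefore
\[
\E\left[\frac{W\,\omega^2}{(1+g_ex_e)(1+g_fx_f)}\right]=0,
\]
and $\omega=0$ almost surely. The map $x\mapsto x/(1+g_fx)$ is injective on $(0,\infty)$. If $d_f\ne0$, then $x_f$ is almost surely a function of $x_e$. This makes $A_l$ a function of $(A_i,A_j)$, contrary to Assumption~\ref{a:het}. So $d_f=0$, and $\omega=0$ then forces $d_e=0$. Since $i,j,l$ were arbitrary, $\tilde h$ and $h$ agree on all singletons.

\medskip\noindent\emph{Step 3: Several common friends.} Take $2\le|C|\le K$, $r=2$ and $\omega=1$. By Step 2, $\tilde g_{il}=g_{il}$ for all $l\in C$. Equation \eqref{eq:lin} then gives $\tilde g_{ij}=g_{ij}$, that is, $\tilde h_{ij}(C)=h_{ij}(C)$. Larger sets are covered by Assumption~\ref{a:sat}.

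In the linear specification, Step 2 gives $\tilde\gamma\varphi(1)=\gamma\varphi(1)$. Step 1 gives $\Delta Z'(\tilde\beta-\beta)=0$ almost surely for every tetrad.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:est}}

\begin{proof}
The data enter only through $Z$ and the indicators of rigid networks. A rigid network is observed if and only if it is stable, so these indicators are functions of that network's own $(Z,A,\varepsilon)$. They are therefore i.i.d.\ across networks under any selection. On compact sets of $\vartheta$, the function $\Psi$ and its first two derivatives are bounded. By \eqref{eq:tetrad} and Theorem~\ref{thm:moment}, $\E[\Psi(\vartheta_0)]=0$.

The matrix $G$ is block lower triangular. Its first diagonal block is
\[
-\sum_{\text{tetrads}}\E\bigl[\Prob(Y\in\{y^+,y^-\}\mid Z)\,\Lambda'(\Delta Z'\beta_0)\,\Delta Z\Delta Z'\bigr],
\]
which is negative definite. The next diagonal entry is positive by \eqref{eq:square}, because Assumption~\ref{a:het} excludes $x_{il}=x_{ij}$ almost surely. The others are negative by \eqref{eq:lin}. So $G$ is nonsingular.

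The population objective in step (i) is strictly concave and is maximized at $\beta_0$. If concave sample objectives converge pointwise in probability to a function with a unique interior maximizer, their maximizers exist with probability approaching one and are consistent \citep[Theorem~2.7]{NM}. Hence $\hat\beta$ is consistent. Each $\hat g_k$ is a ratio of sample means that are smooth in the earlier estimates, and its denominator converges to a nonzero diagonal entry of $G$. So $\hat\vartheta$ is consistent. A Taylor expansion of the sample equations and the central limit theorem give the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fail}}

\begin{proof}
Let $\nu$ be the number of networks, and take $z$ in a compact set containing the support of $Z$. Let $P(y;z,a,\theta)$ be the probability of $y$ under uniform selection, given $Z=z$ and $A=a$. It is continuous in $(z,a,\theta)$, because the stable set depends only on comparisons of the shocks with finitely many continuous thresholds.

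Say that $y$ and $y'$ \emph{coexist} if every dyad on which they differ has a strictly larger $X_e$ in the network that contains it. For $\gamma>0$, both are then stable with positive probability. On a compact set of $(z,a,\theta)$ with $\gamma>0$, this probability is at least some $\pi>0$. We work with partitions of the networks into \emph{blocks}, each connected under coexistence.

\medskip\noindent\emph{Step 1: Reallocation within blocks.} Fix $(z,\theta)$ and a distribution of $A$ on the compact set. Let $d$ be a function on networks that sums to zero over each block and has $\|d\|_1\le\pi/\nu^2$. We claim that some selection mechanism changes the uniform-selection distribution of $Y$ by exactly $d$.

Choose a spanning tree in each block. There is a flow on these trees with net inflow $d(y)$ at each $y$, and each edge carries at most $\|d\|_1$. Suppose the flow from $y$ to $y'$ is $w\ge0$. Whenever both networks are stable, move selection probability $w/\Prob(\text{both stable})\le1/\nu^2$ from $y$ to $y'$. A stable network starts with probability at least $1/\nu$ and has fewer than $\nu$ tree neighbors. All probabilities therefore remain nonnegative, which proves the claim.

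\medskip\noindent\emph{Step 2: The blocks in cases (a) and (b).} Suppose that in $y$ the link $jl$ is present and $ij,il$ are absent. Adding $ij$ and $il$ gives each of these dyads one more common friend and leaves its Jaccard denominator unchanged. So the new network coexists with $y$, and it contains a triangle.

Repeat this move until it is no longer possible. Nonadjacency is then transitive, so the network is complete multipartite. If it has at least three parts, every link has a common friend, and it coexists with the empty network. Hence every network that is not complete bipartite (with two nonempty parts) is connected to the empty network.

In case (a), a complete bipartite network has a part with at least three agents, since $n\ge5$. Adding a triangle within that part gives each of its three sides one more common friend. The result coexists with the original network and is not bipartite. So all networks form one block.

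\medskip\noindent\emph{Step 3: Case (a).} Put $d=P(\cdot\,;z,a,\theta_0)-P(\cdot\,;z,a,\theta)$. This sums to zero, and it tends to zero as $\theta\to\theta_0$, uniformly over bounded $(z,a)$. By Step 1, every $\theta$ near $\theta_0$ reproduces the true distribution of $Y$ given $(Z,A)$.

\medskip\noindent\emph{Step 4: A sufficient condition.} Suppose that for each $z$ the block probabilities at $\theta_0$ are linearly independent functions of $a$. Then we can choose as many points $a^1,a^2,\dots$ as there are blocks, so that the matrix $\Pi(z,\theta_0)$ of block probabilities at these points is invertible. By continuity and compactness, the values of $z$ split into finitely many measurable pieces on each of which the same points serve, with $\Pi(z,\theta)^{-1}$ uniformly bounded for $\theta$ near $\theta_0$.

Let the true distribution of $A$ put equal weights $\mu_0$ on these points, and define
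\[
\mu(z,\theta):=\Pi(z,\theta)^{-1}\Pi(z,\theta_0)\mu_0 .
\]
These weights sum to one, because each column of $\Pi$ does. They converge uniformly to $\mu_0$ as $\theta\to\theta_0$, so they are positive near $\theta_0$. Under uniform selection, $(\theta,\mu)$ and $(\theta_0,\mu_0)$ give the same block probabilities and uniformly close distributions of $Y$. Step 1 removes the remaining difference.

\medskip\noindent\emph{Step 5: Case (b).} For a nonempty $S\subseteq\{2,\dots,n\}$, let $y_S$ be the complete bipartite network with one part $S$. Take each $y_S$ as a block, and all other networks as one further block. The links of $y_S$ have Jaccard index $0$ and its absent dyads have index $1$, so $y_S$ is rigid. With $g=e^{\gamma_0}>1$, its probability is
\[
L(y_S)=\prod_e\frac1{1+gx_e}\ \prod_{e\in y_S}\frac{x_e(1+gx_e)}{1+x_e}.
\]
By Step 4 it suffices to show that $1$ and the $L(y_S)$ are linearly independent. Suppose $c_0+\sum_Sc_SL(y_S)\equiv0$. Letting every $a_i\to\infty$ gives $c_0=0$. Cancel the common first product, and set $e^{-a_1}=1/t$ and $e^{-a_j}=tb_j$ for $j\ge2$. The odds $x_{1j}=e^{u_{1j}}b_j$ are then free positive variables, and all other odds are of order $t^2$. As $t\to0$, the term for $S$ is
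\[
c_S\,t^{2m_S}\Bigl(M_S(b)\prod_{j\in S}\frac{1+gx_{1j}}{1+x_{1j}}+o(1)\Bigr).
\]
Here $m_S$ counts the links of $y_S$ that avoid agent $1$, and $M_S$ is a nonzero monomial.

If some $c_S\ne0$, keep the sets with $c_S\ne0$ and least $m_S$. Their leading coefficients sum to zero as a rational function of $b$. Choose $S$ maximal under inclusion among them. Multiply by $\prod_{j\in S}(1+x_{1j})$, and set $x_{1j}=-1$ for $j\in S$ while keeping the other variables positive. Every other term vanishes. This leaves $c_SM_S(b)(1-g)^{|S|}=0$, a contradiction.

\medskip\noindent\emph{Step 6: Case (c).} Take single networks as blocks. Let $\ell$ be the limit in the statement, and set $a=t\alpha$ with $\alpha\in(0,\infty)^n$. The indices $Z_e'\beta_0+\gamma_0X_e$ lie in some interval $[-M,M]$. Therefore
\[
\prod_{ij\in y}F(-M-a_i-a_j)\prod_{ij\notin y}\bigl[1-F(M-a_i-a_j)\bigr]\le P(y;z,a,\theta_0)\le\prod_{ij\in y}F(M-a_i-a_j).
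\]
The left side is the probability of an event on which $y$ is the only stable network. It follows that, as $t\to\infty$,
\[
-t^{-\rho}\log P(y;z,t\alpha,\theta_0)\ \to\ \ell\sum_{ij\in y}(\alpha_i+\alpha_j)^\rho .
\]
The mixed partial derivative of this limit in $(\alpha_i,\alpha_j)$ is $\ell\rho(\rho-1)(\alpha_i+\alpha_j)^{\rho-2}y_{ij}$. Distinct networks thus give distinct real-analytic functions of $\alpha$, and we can choose $\alpha$ at which all the limits differ. Functions with distinct decay rates are linearly independent, so Step 4 applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:near}}

\begin{proof}
Put $K:=\lfloor(n-15)/12\rfloor$ and $\eta:=n^2(1-\varphi(K))$. We may assume $\eta\le1$, since the parameter set is compact. Below, $\kappa$ denotes a positive constant that does not depend on $n$ and may change from line to line.

\medskip\noindent\emph{Step 1: Approximate probabilities.} For a network $y=y^\sigma(R)$, let $\bar L(y)$ be the right side of \eqref{eq:prob} with $\bar h_e=\gamma$. This is the probability that $y$ is stable and that every blocked dyad has negative surplus even at externality $\gamma$. On that event, Step 4 of the proof of Lemma~\ref{lem:rigid} shows that $y$ is the only stable network. Each blocked dyad has externality at least $\gamma\varphi(K)$ in $y$. Hence, in every structure,
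\begin{equation}\label{eq:sand}
\bar L(y)\le\Prob(Y=y\mid Z,A)\le L(y)\le e^{\gamma\eta}\bar L(y).
\end{equation}
Let $\theta$ be in the identified set. Applying \eqref{eq:sand} to $y^\pm$ in both structures gives $|\Delta Z'(\beta-\beta_0)|\le(\gamma+\gamma_0)\eta$ almost surely. By (i), $\|\beta-\beta_0\|\le\kappa\eta$.

\medskip\noindent\emph{Step 2: Approximate moments.} Let $g=e^{\gamma\varphi(1)}$ and $g_0=e^{\gamma_0\varphi(1)}$. The statistic $\psi_1(\beta,g)$ of Section~\ref{sec:id} involves at most $32$ networks, with coefficients that are bounded and Lipschitz in $\beta$. Let $\pi$ be the probability that $Y$ is one of them. Identity \eqref{eq:square} holds exactly with $\bar L$ in place of the probabilities. Under the alternative structure, \eqref{eq:sand} therefore gives $|\E\psi_1(\beta,g)|\le\kappa\eta\pi$. By Step 1, $|\E\psi_1(\beta_0,g)|\le\kappa\eta\pi$.

Now evaluate the last expectation under the true structure, where all odds are bounded above and away from zero. There $\pi\le\kappa\E[W]$, and \eqref{eq:square} and \eqref{eq:sand} give
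\begin{equation}\label{eq:gbound}
|g-g_0|\;\E\bigl[W(x_{il}-x_{ij})^2\bigr]\le\kappa\eta\,\E[W].
\end{equation}

\medskip\noindent\emph{Step 3: The slope.} At most $n$ factors of $W$ involve $A_l$, and the logarithm of each is $1$-Lipschitz in $A_l$. So $\log W$ is $n$-Lipschitz in $A_l$. Reweight the distribution of $(Z,A)$ by $W/\E[W]$. By (ii), the density of $A_l$ given $Z$ and the other fixed effects is then at most $\kappa n$.

Also $|x_{il}-x_{ij}|\ge|A_l-a^*|/\kappa$, where $a^*:=u_{il}-u_{ij}+A_j$. A random variable with density at most $\kappa n$ has mean squared distance at least $1/(12\kappa^2n^2)$ from any point. Hence
\[
\E\bigl[W(x_{il}-x_{ij})^2\bigr]\ge\frac{\E[W]}{\kappa n^2}.
\]
By \eqref{eq:gbound}, $|g-g_0|\le\kappa n^2\eta$. Since $g,g_0\ge1$, this gives $|\gamma-\gamma_0|\le\kappa n^2\eta$.
\end{proof}

\end{document}
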